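# INDETERMINISM IN FIELD-THEORETIC MODELS WITH V-SHAPED POTENTIALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate the initial value problem for a scalar field with a V-shaped potential in 1+1 dimensions. Solutions exist for all finite energy data and conserve the energy. Their small amplitude limits obey the scale invariant equation found by Arodź, Klimas and Tyranowski. Our main result is that the field equation does not in general determine the evolution. For every V-shaped potential there are infinitely differentiable, compactly supported initial data of arbitrarily small energy which have a continuum of solutions. We also find discretely self-similar data whose evolution spontaneously breaks the scaling symmetry. Both effects are produced by a piece of the exact shock wave, which amplifies perturbations and can be repeated on infinitely many scales.

## 1. Introduction

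A classical field with a smooth potential is determined by its initial values and velocities. The usual proof relies on the Lipschitz continuity of the force. At a V-shaped minimum the force jumps, and the proof does not apply.

Arodź, Klimas and Tyranowski [1, 2] pointed out that models with such minima share several universal features. In particular, they argued that small perturbations of the ground state are governed by a nonlinear equation with a scaling symmetry, and they found its self-similar and shock wave solutions. The symmetric version of that equation is now called the signum-Gordon equation. Later work has produced more self-similar solutions [3, 4], compact oscillons [5, 6], studies of perturbed potentials [7], and further results on shock waves [8, 9]. These papers deal with particular solutions, exact or numerical. As far as we know, it has not been settled whether the initial data fix the solution.

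We show that they do not. For the potentials specified in Section 2.1, which include the signum-Gordon potential, we prove the following.

**Main result.** *There exist $C^\infty$ initial data with compact support and arbitrarily small energy for which the field equation has a continuum of solutions. These solutions exist for all later times, are locally Lipschitz, and conserve the energy. They coincide outside the future light cone of a point $P$ which lies strictly later than the initial time. Smooth data with a continuum of solutions are dense among all finite energy data.*

Let us compare this with related results. The elastic motion of a string above a flat obstacle is unique when there is no gravity [10, 11]. A bouncing particle can have several motions, with impacts accumulating at one instant, if it is driven by a specially chosen smooth external force [12]. Our equation has no external force. Non-unique solutions of wave equations with quadratic derivative terms have recently been obtained by convex integration [13], in a class of low regularity where the nonlinear term is defined as a distribution. Here the nonlinear term is a bounded function and the energy is conserved.

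The idea that uncertainty can climb from arbitrarily small scales in a finite time is due to Lorenz [14]. For the Navier-Stokes equations, non-uniqueness has been linked to unstable self-similar solutions in [15] and obtained from a cascade of scales in [16]. We borrow this general picture. The amplifier, and the way of starting the cascade from smooth data, are specific to V-shaped potentials.

Section 2 contains the basic facts about the initial value problem, and Section 3 applies them to the asymptotic scale invariance. In Section 4 we describe the amplifier, and in Section 5 we join infinitely many amplifiers into a chain. Section 6 is devoted to self-similar data. The proof of the main result is completed in Section 7.

## 2. The initial value problem

### 2.1 The model

We consider the equation
$$\psi_{\tau\tau}-\psi_{\xi\xi}+V'(\psi)=0, \tag{1}$$
where $V(0)=0$ and
$$V'(\psi)=1+r(\psi)-(1+\kappa)\chi,\qquad \kappa>0. \tag{2}$$
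Here $\chi=0$ for $\psi>0$ and $\chi=1$ for $\psi<0$. At $\psi=0$ we put $\chi=1/(1+\kappa)$, so that $V'(0)=0$ as in [1]. The function $r$ is Lipschitz and smooth on $[0,\infty)$, with $r(0)=0$ and $|r|\le\frac12\min(1,\kappa)$. The signum-Gordon equation has $\kappa=1$, $r=0$.

Any potential which is smooth on both sides of a V-shaped minimum has this form near the minimum, in suitable units. Since $V\ge \mathrm{const}\,|\psi|$, the energy
$$E=\int\left[\tfrac12\psi_\tau^2+\tfrac12\psi_\xi^2+V(\psi)\right]d\xi$$
bounds a multiple of $\max|\psi|^{3/2}$. Hence solutions of small energy do not feel the rest of the potential. They are therefore also solutions of, for example, the unfolded model of pendulums from [1].

In the coordinates $a=(\tau+\xi)/2$, $b=(\tau-\xi)/2$, Eq. (1) reads $\psi_{ab}=-V'(\psi)$. By a solution we mean a continuous function such that
$$\psi(a,b)=\varphi(a,b)-\iint_{T(a,b)}V'(\psi)\,da'\,db'. \tag{3}$$
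Here $\varphi$ is the free wave with the given data at $\tau=\tau_0$, assumed to have locally finite energy, and
$$T(a,b)=\{a'\le a,\ b'\le b,\ a'+b'\ge\tau_0\}.$$
This is the usual notion of a weak solution.

We shall also use the characteristic problem in the quadrant $a,b\ge0$. Its data are Lipschitz functions $\psi(a,0)=F(a)$ and $\psi(0,b)=G(b)$ with $F(0)=G(0)$. Then Eq. (3) holds with $\varphi=F(a)+G(b)-F(0)$ and $T(a,b)=[0,a]\times[0,b]$. The arguments of this Section apply to both problems.

### 2.2 The existence of solutions and the energy

We use the standard method of regularization and compactness. Suppose that continuous functions $\psi_n$ obey
$$\psi_n=\varphi_n-\iint_T\left[1+r_n(\psi_n)-(1+\kappa)\chi_n\right],$$
where $\varphi_n\to\varphi$ and $r_n\to r$ locally uniformly, and the $r_n$ are uniformly bounded. Suppose also that, with $\vartheta_n\to0$,
$$0\le\chi_n\le1,\qquad \chi_n=0\ \text{ where }\psi_n>0,\qquad \chi_n=1\ \text{ where }\psi_n<-\vartheta_n. \tag{4}$$

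The integrals are uniformly Lipschitz on bounded sets. Along a subsequence, $\psi_n\to\psi$ locally uniformly and $\chi_n$ converges weakly. Thus $\psi=\varphi-\iint_T j$, where $j$ is bounded and equals $V'(\psi)$ wherever $\psi\neq0$.

The function $\psi$ is absolutely continuous in $a$, so $\psi_a=0$ almost everywhere on $\{\psi=0\}$. For almost every $a$, the function $\psi_a$ is Lipschitz in $b$ with the derivative $-j$. Therefore $j=0$ almost everywhere on $\{\psi_a=0\}$, and hence on $\{\psi=0\}$. We have shown:

**(C)** *A subsequence of $\psi_n$ converges to a solution, and $\chi_n$ converges weakly to the function $\chi$ of that solution.*

Call a closed set $\Omega$ a past set if together with each point $(a,b)$ it contains $T(a,b)$. Let a solution be given on $\Omega$, which may be empty. Keep the source $V'(\psi)$ fixed on $\Omega$, and outside $\Omega$ replace $\chi$ by
$$X(\psi/\vartheta),\qquad X(s)=\min(1,\max(0,-s)).$$
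The new equation has a Lipschitz nonlinearity, so Picard iteration solves it globally. Letting $\vartheta\to0$ as above, we obtain:

**(E)** *Solutions exist for all later times, and every solution on a past set can be extended to such a global solution.*

Multiplying $\psi_{ab}=-V'(\psi)$ by $\psi_a$ or by $\psi_b$ gives
$$\partial_b\left(\tfrac12\psi_a^2\right)+\partial_aV(\psi)=0,\qquad \partial_a\left(\tfrac12\psi_b^2\right)+\partial_bV(\psi)=0. \tag{5}$$
This step is legitimate for every solution, because each differentiated function is absolutely continuous along almost every relevant line. Equations (5) express the local conservation of energy and momentum.

Integrate their sum over trapezoids with light-like sides. The energy in $|\xi|\le R$ at the time $\tau_0+t$ then lies between the initial energies in $|\xi|\le R-t$ and in $|\xi|\le R+t$. Taking $R\to\infty$ shows that *every solution conserves $E$.*

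### 2.3 The uniqueness in the absence of degenerate zeros

Let a solution $\psi$ be of class $C^1$ on $T(a,b)$, with no point at which $\psi=\psi_a=\psi_b=0$. Cut this region by a square grid of a small mesh $h$. On each cell one of $|\psi|,|\psi_a|,|\psi_b|$ exceeds a constant $c_0>0$ independent of $h$. Hence the part of the cell where $|\psi|\le s$ has area at most $2hs/c_0$.

Suppose that another solution agrees with $\psi$ on all earlier cells, and let $s$ be the maximal difference of the two on the given cell. Their functions $\chi$ can differ only where $|\psi|\le s$. By Eq. (3),
$$s\le 2(1+\kappa)hs/c_0+\mathrm{Lip}(r)\,h^2s,$$
so $s=0$ if $h$ is small. Induction over the cells gives:

**(U)** *A $C^1$ solution without degenerate zeros in $T(a,b)$ is the only solution in $T(a,b)$.*

## 3. The asymptotic scale invariance

Let $\psi^{(\lambda)}$ be any solution whose value and velocity at $\tau=0$ are $\lambda^2\psi_0(\xi/\lambda)$ and $\lambda\psi_1(\xi/\lambda)$. Then
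$$\lambda^{-2}\psi^{(\lambda)}(\lambda\xi,\lambda\tau) \tag{6}$$
has the data $\psi_0,\psi_1$, and it obeys Eq. (1) with $r(\psi)$ replaced by $r(\lambda^2\psi)$.

By (C), every sequence $\lambda\to0$ has a subsequence along which the functions (6) converge locally uniformly to a solution of the scale invariant equation with $r=0$. In any triangle where this limit satisfies the assumptions of (U), the whole family converges. Thus the asymptotic scale invariance of [1] holds in this precise sense for all data of locally finite energy.

The self-similar solutions of [1] are uniquely determined by their data. For $|\xi|>\tau$ they are $C^1$ with simple zeros, so (U) applies. Any other solution therefore vanishes on the light cone, as they do. Integration of (5) over $[0,a]\times[0,b]$ shows that it vanishes inside the cone too. We shall see that data with a discrete scaling symmetry can behave differently.

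## 4. The shock wave as an amplifier

Let us put
$$B=1+\frac2\kappa,\qquad A=(1+\kappa)\ln B-1. \tag{7}$$
The inequality $\ln(1+s)>2s/(2+s)$, taken at $s=2/\kappa$, gives $A>1$. In the signum-Gordon case $B=3$ and $A=2\ln3-1$.

In the rectangle $Q=\{0\le x\le1,\ 1\le y\le B\}$ consider the equation
$$w(x,y)=d-xy+(1+\kappa)\int_0^x\!\!\int_1^y\chi,\qquad 1/A<d<1, \tag{8}$$
where $\chi$ is determined by the sign of $w$. It is a characteristic problem with $r=0$, in the light-cone coordinates $x,y$. The Ansatz that $\chi=1$ for $xy>d$ and $\chi=0$ for $xy<d$ gives three partial solutions:
$$w=\begin{cases} d-xy, & xy\le d,\\ \kappa(xy-d)-(1+\kappa)\,d\ln(xy/d), & xy\ge d,\ x\le d,\\ d-xy+(1+\kappa)\left[x(y-1)-d\ln y\right], & x\ge d.\end{cases}$$
For $\kappa=1$ the first two lines are the first two pieces of the shock wave of [1] with the step height $d$.

We have to check that $w<0$ for $xy>d$. On the edge $y=B$ we have $w=x-Ad<0$ for $d\le x\le1$. For $d/B\le x\le d$, the function $w(x,B)$ is convex, vanishes at the left end, and is negative at the right end. So $w(x,B)<0$ for all $x>d/B$. For each such $x$, the function $w$ is convex in $y$ on $[\max(1,d/x),B]$ and is not positive at the left end. This confirms the Ansatz.

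The solution is of class $C^1$, and $w_x=-y\ne0$ at its zeros. By (U) it is unique. The area of its negative region is
$$N(d)=B-1-d\ln B,$$
and therefore
$$d+(1+\kappa)N(d)=(1+\kappa)(B-1)-Ad. \tag{9}$$

Formula (9) has a simple meaning. A negative region of area $N$ raises the field by $(1+\kappa)N$ at all points which have the whole region in their past. Hence a constant shift of the incoming field is passed on *multiplied by $-A$*.

This property survives small errors:

**(S)** *Let $d$ lie in a fixed compact subinterval of $(1/A,1)$. Suppose that a continuous $w$ and a function $\chi$ obey (4) with a parameter $\vartheta$, and obey (8) up to a uniform error $\vartheta$. Then $\iint_Q\chi-N(d)\to0$ as $\vartheta\to0$, uniformly in $d,w,\chi$.*

Indeed, by (C) a sequence of counterexamples would have a subsequence converging to a solution of (8) with $\iint_Q\chi\ne N(d)$. This contradicts uniqueness.

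## 5. The chain of amplifiers

### 5.1 The data on the light cone

Fix $\Lambda\in(1,A)$ and $d_*=\frac12(1+1/A)$, and define $K$ by
$$(\Lambda-1)(K+d_*)=(1+\kappa)N(d_*). \tag{10}$$
Choose $\rho$ with $0<\rho\le K+d_*$ such that $D=[d_*-\rho,d_*+\rho]$ lies in $(1/A,1)$.

In this Section $C$ and the $O$ symbols involve only these fixed numbers. We shall first choose a large parameter $p$, and then a large index $m$.

The $k$-th amplifier will lie near a point $(a_k,b_k)$. We use two arrangements:
$$\text{(I)}\quad a_k=b_k=\mu^{-k},\quad \mu=\sqrt\Lambda,\quad k\in\mathbb Z;$$
$$\text{(II)}\quad a_k=\mu^{-k},\quad b_k=1/k,\quad \mu=\Lambda,\quad k\ge1.$$
A larger $k$ means an earlier and smaller amplifier. Put
$$h_k=b_{k-1}-b_k,\qquad \sigma_k=a_kh_k,\qquad \varepsilon_k=\sigma_k/p^2,\qquad R_k=[0,a_k]\times[0,b_k].$$
In both cases $\Lambda\le\sigma_{k-1}/\sigma_k\le3\Lambda$ and $\sigma_k\le Ca_kb_k$. As $k\to\infty$,
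$$\sigma_{k-1}/\sigma_k\to\Lambda,\qquad (a_kb_k)^2/\sigma_k\to0. \tag{11}$$

In the strip $b_k\le b\le b_{k-1}$ we introduce local coordinates by
$$a=a_k+\frac{a_k}{p}(x-1),\qquad b=b_k+\frac{h_k}{p}\,y,\qquad 0\le y\le p.$$
Then $da\,db=\varepsilon_k\,dx\,dy$.

Let $S$ be the staircase function equal to $a_k$ on $(b_k,b_{k-1}]$. With $s_+=\max(s,0)$, define
$$F_0(a)=\int\left(a-S(s)\right)_+ds,\qquad G_0(b)=\int_0^bS(s)\,ds .$$
We have $F_0'=b_k$ on $(a_{k+1},a_k)$. In the $k$-th strip the function $Y=F_0(a)+G_0(b)-ab$ vanishes at $a=a_k$. Hence
$$Y=\int_{a_k}^a\left(F_0'(a')-b\right)da'\ \ge\ \varepsilon_k\left[\,y(1-x)_++(p-y)(x-1)_+\right], \tag{12}$$
with equality for $a_{k+1}\le a\le a_{k-1}$.

We now modify $G_0$. Let $J=[1-1/p,\,B+1/p]$, and write $G=G_0+\varepsilon_kg_k(y)$ in the $k$-th strip. We require that
$$g_k=-K-y\ \text{ on }[1,B],\qquad g_k\ge-C\ \text{ on }J,\qquad g_k\ge1\ \text{ outside }J,\qquad 0\le G\le C\sigma_k. \tag{13}$$

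To obtain such a $G$, take a fixed smooth cutoff in $y$, equal to 1 on $[1,B]$ and supported in $J$. Use it to interpolate between $G_0-\varepsilon_k(K+y)$ and a large constant multiple of $b^2$ in case (I), or of $b^2\mu^{-1/b}$ in case (II). Conditions (13) hold for large $p$, because these two functions and $G_0$ are comparable with $\sigma_k$ in the strip.

The function $G$ is smooth for $b>0$. In case (I), $G(\mu b)=\mu^2G(b)$. In case (II) all derivatives of $G$ tend to zero as $b\to0$, since $\sigma_k$ decays exponentially and $h_k$ only as a power.

For $F$ we admit any Lipschitz function such that
$$\max_{0\le a\le a_k}|F-F_0|\le\sigma_k/p^3\qquad\text{for all large }k. \tag{14}$$

### 5.2 The regions of negative field

For $n>m$ consider in $R_m$ the regularized problem
$$\psi=\delta+F(a)+G(b)-ab+\int_0^a\!\!\int_0^b\left[(1+\kappa)\chi-r(\psi)\right]. \tag{15}$$
Here $\chi=X(p\psi/\varepsilon_n)$ for $b>b_n$, and $\chi=0$ for $b\le b_n$. The constant
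$$\delta=\varepsilon_n(K+d_n)\ge0,\qquad d_n\in D,$$
is a seed which disappears as $n\to\infty$. Equation (15) has a unique solution, which depends continuously on $d_n$.

Let $e=F-F_0-\int_0^a\!\int_0^b r(\psi)$. For $m\le i\le n$, Eq. (15) gives $|\psi|\le Ca_ib_i$ in $R_i$. By (11) and (14), if $m$ is large then
$$\iint_{R_i}|r(\psi)|\le\sigma_i/p^3,\qquad |e|\le2\sigma_i/p^3\ \text{ in }R_i. \tag{16}$$
In the $k$-th strip, $m<k\le n$, we have
$$\psi=\delta+Y+\varepsilon_kg_k+e+(1+\kappa)\int_0^a\!\!\int_0^b\chi\ \ge\ Y+\varepsilon_kg_k+e. \tag{17}$$

Suppose first that $a_{i+1}\le a\le a_i$ with $m\le i\le k-3$. The integrand in (12) is then nonnegative, and it is at least $h_{i+2}$ on $(a_{i+2},a_{i+1})$. So $Y\ge(\mu-1)\sigma_{i+2}$, while $\varepsilon_kg_k+e\ge-C\sigma_i/p^2$. For large $p$ this gives $\psi>0$.

In the rest of the strip $a\le a_{k-2}$, and (16) gives $|e|\le C\varepsilon_k/p$. By (12), (13) and (17), the field is positive outside the box
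$$-C\le x\le1+C/p,\qquad y\in J. \tag{18}$$
In this box $|a/a_k-1|\le C/p$. Consequently, for large $p$, every point of the $k$-th box has all the boxes with larger indices entirely in its past.

### 5.3 The recurrence relation

For $m\le k\le n$ define $d_k$ by
$$\varepsilon_k(K+d_k)=\delta+(1+\kappa)\int_0^{a_m}\!\!\int_0^{b_k}\chi. \tag{19}$$
For $k=n$ this agrees with the definition of $\delta$. For $-C\le x\le1$ and $1\le y\le B$, formula (17) becomes
$$\frac{\psi}{\varepsilon_k}=d_k-xy+(1+\kappa)\int_{-C}^x\int_1^y\chi+O(1/p).$$

Suppose that $d_k\in D$. Then the right-hand side is positive for $x\le0$, so $\chi$ vanishes there. Hence $w=\psi/\varepsilon_k$ satisfies the assumptions of (S) in $Q$, with $\vartheta=C/p$. The margins of the box (18), where $x>1$ or $y\notin[1,B]$, have area $O(1/p)$. It follows that
$$\frac{\varepsilon_{k-1}}{\varepsilon_k}(K+d_{k-1})=K+d_k+(1+\kappa)N(d_k)+o(1),$$
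where $o(1)\to0$ as $p\to\infty$, uniformly in $k$ and $n$.

By (9) and (10), the right-hand side equals $\Lambda(K+d_*)-A(d_k-d_*)+o(1)$. We now fix a large $p>2/\rho$, depending only on $\kappa,\Lambda,\rho$. By (11), for all large $m$,
$$\left|\,d_{k-1}-d_*+\frac A\Lambda(d_k-d_*)\right|\le\left(\frac A\Lambda-1\right)\frac\rho4\qquad\text{whenever }d_k\in D. \tag{20}$$

When $d_k$ is at one end of $D$, inequality (20) puts $d_{k-1}$ beyond the opposite end. We can therefore use the interval covering argument familiar from one-dimensional dynamics. All $d_k$ are continuous functions of $d_n$. If an interval of values of $d_n$ is mapped by $d_k$ onto $D$, then a subinterval of it is mapped by $d_{k-1}$ onto $D$. After $n-m$ steps we obtain an interval of seeds on which all $d_k$ lie in $D$ and $d_m$ takes every value in $D$.

At the corner of $R_m$, formulas (15), (16) and (19) give
$$\left|\psi(a_m,b_m)-\psi_*-\varepsilon_m(d_m-d_*)\right|\le\varepsilon_m/p,$$
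where
$$\psi_*=F(a_m)+G(b_m)-a_mb_m+\varepsilon_m(K+d_*)$$
does not depend on $n$. Thus, for every $n$, a suitable seed produces any prescribed corner value within $\rho\varepsilon_m/2$ of $\psi_*$.

Keep this value fixed and let $n\to\infty$. The seed, the regularization parameter and the width of the strip $b\le b_n$ all tend to zero. The argument for (C) gives an exact solution with the data $F,G$ and the prescribed corner value. We have proved:

**(N)** *Let $G$ be as in Section 5.1 and let $F$ obey (14). For all large $m$, the characteristic problem in $R_m$ has solutions whose values at $(a_m,b_m)$ fill an interval.*

## 6. The self-similar initial data

Let $r=0$ and take arrangement (I). Let $F(a)$ be the average of $F_0(sa)$ over $s$, with a smooth weight concentrated so close to $s=1$ that (14) holds. Then $F\ge0$ and $F(\mu a)=\mu^2F(a)$. Put $F=G=0$ for negative arguments, and consider at $\tau=0$ the data
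$$\psi=\frac{\xi^2}{4}+F(\xi/2)+G(-\xi/2),\qquad \psi_\tau=\frac12\left[F'(\xi/2)+G'(-\xi/2)\right]. \tag{21}$$
They are smooth for $\xi\ne0$, and both $\psi_\xi$ and $\psi_\tau$ are Lipschitz. They are invariant under the scaling $\psi\to\lambda^2\psi(\xi/\lambda,\tau/\lambda)$ whenever $\lambda$ is an integer power of $\mu$.

For $|\xi|>\tau$ the function $F(a)+G(b)-ab$ is positive, so it solves the field equation. On the light cone it takes the values $F$ and $G$. By (N) and (E), it has a continuum of continuations into the cone.

Since $r=0$, the corner value equals $\psi_*+\varepsilon_m(d_m-d_*)$ exactly. So we may prescribe any $d_m$ with $|d_m-d_*|\le\rho/2$. In the limit $n\to\infty$, formulas (18) and (19) give
$$\varepsilon_k(K+d_k)=(1+\kappa)\iint_{R_k}\chi .$$
Inequality (20) persists for all $k>m$, and it implies that
$$|d_k-d_*|-\frac\rho4\le\frac\Lambda A\left(|d_{k-1}-d_*|-\frac\rho4\right).$$
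Therefore $\limsup_{k\to\infty}|d_k-d_*|\le\rho/4$.

On the other hand, invariance of the solution under a nontrivial power of the scaling would make the sequence $d_k$ periodic. We conclude that *the solutions with $\rho/4<|d_m-d_*|\le\rho/2$ are not invariant under any of these scalings, although the equation and the initial data are.*

## 7. The smooth initial data

We now use arrangement (II). The function $G$ is then smooth, but $F_0$ is not: its slope behaves like $1/|\ln a|$ near $a=0$. This singular wave has to be produced by the evolution itself. We obtain it from a line of zeros of $\psi$ which touches the characteristic $a=0$ to infinite order.

For the moment we assume that $|r|\le\eta$, with a small $\eta$ fixed below. Let $f$ be a smooth, globally Lipschitz function such that $f=1+r$ on $[0,\infty)$ and $|f-1|\le2\eta$. Characteristic problems for the equation
$$\psi_{ab}=-f(\psi) \tag{22}$$
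are uniquely solvable in each quadrant, and smooth data give smooth solutions. Positive solutions of (22) obey Eq. (1).

### 7.1 The region $a\le0$

First we smooth the staircase. On $[b_k,b_{k-1}]$ let $\tilde S$ rise from $a_{k+1}$ to $a_k$ within the first fraction $\zeta$ of the interval, following a fixed smooth step, and let it equal $a_k$ on the rest. All derivatives of $\tilde S$ tend to zero at the origin. The small number $\zeta$ depends only on $p$ and $\Lambda$, and it is specified after formula (26).

Put $\ell=1+5/\kappa$. Choose a smooth function $H$ with $|H|\le1$ such that:

- $H(b)=0$ for $b\le0$;
- $H(b)=\tilde S((1+\kappa)b)$ for small $b>0$;
- the only positive zeros of $H$ are $b=1$ and $b=\ell$, and both are simple.

Let $L$ be large and $c=1+\kappa L$. The initial time will be $\tau_0=-L$. Let $v$ be the smooth solution of (22) in the whole plane with
$$v(0,b)=H(b),\qquad v(a,-L)=-ca .$$
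For $b\ge-L$ we have $v_a\le-c$. Hence $v\ge H(b)+c|a|$ in the region $a\le0$, $\tau\ge-L$.

The part of this region where $b\le1$ or $a\le-1$ is a past set on which $v>0$ for $a<0$. So $v$ solves Eq. (1) there. Extend it by (E) to a solution $\psi$. In the rectangle $\Pi=[-1,0]\times[1,\ell+2]$ we have
$$\psi-v=\int_{-1}^a\int_1^b\left[(1+\kappa)\chi+O(\eta)\right].$$

It follows that $\psi\ge c|a|-1-C\eta$ and $\psi_a\le-c+C$ in $\Pi$, where $C$ depends only on $\kappa$. For large $L$ and small $\eta$ we conclude that $\psi_a<0$, and that $\chi=0$ for $|a|>2/c$. Consequently the trace $H_1(b)=\psi(0,b)$ obeys
$$H_1=H\ \text{ for }b\le1,\qquad |H_1'-H'|\le C(1/c+\eta)\ \text{ on }[1,\ell+2]. \tag{23}$$
If $L$ is large enough and $\eta$ small enough, $H_1$ has exactly two zeros in $(0,\ell+2]$, one at $b=1$ and one close to $\ell$. Near them $|H_1|$ grows at least linearly.

For $\ell+1\le b\le\ell+2$ the field in $\Pi$ is positive. There it obeys
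$$\partial_b\psi(a,b)=v_b(-1,b)-\int_{-1}^af(\psi(a',b))\,da' .$$
This is an ordinary differential equation with a smooth right-hand side in the Banach space $C[-1,0]$. Hence $H_1$ is smooth on $[\ell+1,\ell+2]$.

Let $H_2$ be $H_1$ multiplied by a fixed smooth cutoff with values in $[0,1]$, equal to 1 for $b\le\ell+\frac32$ and to 0 for $b\ge\ell+\frac74$. Define
$$q(b)=-1-\int_0^b\left[1+r(H_2)-(1+\kappa)\mathbf 1_{\{H_2<0\}}\right]db' .$$
By (23), $q(\ell+2)$ is close to $\kappa(\ell-1)-4=1$. We fix $L$ and $\eta$ so that, in addition to the previous requirements, it lies in $(0,2)$. Then $q$ decreases for $b\ge\ell+1$ and vanishes at
$$b_*=\ell+2+q(\ell+2).$$
The branching point will be $P=(0,b_*)$. On $[b_*,b_*+1]$ we redefine $H_2(b)=G(b-b_*)$. The function $H_2$ is smooth and nonnegative on $[\ell+1,b_*+1]$.

In the region $a\le0$, $\ell+1\le b\le b_*+1$, we now replace $\psi$ by a solution of (22). Its data are $H_2$ on $a=0$ and the old values on $b=\ell+1$, continued by $v$ for all $a\le-1$. By uniqueness for (22), nothing changes for $b\le\ell+\frac32$. The derivative $\psi_a$ decreases with $b$, so it stays negative. Since $H_2\ge0$, the new field is positive for $a<0$, and so it obeys Eq. (1).

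The equation
$$\partial_b\psi=H_2'(b)+\int_a^0f(\psi)\,da'$$
in $C[-1,0]$ shows that $\psi(-1,b)$ is smooth in $b$. For $a\le-1$ the field therefore solves (22) with smooth characteristic data, and it is smooth.

On the line $\tau=-L$ we take the data of $v$ for $b\le\ell+\frac32$, and those of the new field for $\ell+1\le b\le b_*+1$. The latter points have $a<-1$, and the two prescriptions agree on the overlap. Thus the data are smooth on the base of the triangle $T(1,b_*+1)$. We extend them to smooth data with compact support. The size of the support and the bounds on $\psi,\psi_\xi,\psi_\tau$ can be taken independent of $r$.

For these data we have constructed a solution in $T(0,b_*+1)$ with $\psi(0,b)=H_2(b)$.

### 7.2 The region $a>0$

Continue this solution in any way by (E). We shall show that $F(a)=\psi(a,b_*)$ obeys (14).

The field is Lipschitz, so $\psi(a,b)=H_2(b)+O(a)$. For almost every small $a>0$ and all $b\in[-L,b_*]$, Eq. (3) gives
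$$\psi_a(a,b)=-c-\int_{-L}^b\left[1+r(H_2(b'))-(1+\kappa)\chi(a,b')\right]db'+O(a). \tag{24}$$
We follow this formula through four intervals of $b$.

*The interval $-L\le b\le0$.* Here $H_2=0$. Since $\chi\le1$, we have $\psi_a\le-c+\kappa L+O(a)=-1+O(a)$. So $\psi<0$ and $\chi=1$ for small $a>0$. Therefore $\psi_a(a,0)=-1+O(a)$.

*The interval $0\le b\le\frac12$.* Integration of (24) in $a$ gives
$$\psi(a,b)=H(b)-a\left[1+O(a+b)\right]. \tag{25}$$
Put $M(a)=\int_0^{1/2}\chi(a,b)\,db$. Since $H(b)=O(b^2)$, formula (25) implies $M(a)\ge\mathrm{const}\,\sqrt a$.

*The interval $\frac12\le b\le\ell+1$.* Because $|H_2|$ grows at least linearly near its two zeros, $\psi$ and $H_2$ have the same sign outside a set of values of $b$ of measure $O(a)$. Hence
$$\psi_a(a,\ell+1)=q(\ell+1)+(1+\kappa)M(a)+O(a).$$

*The interval $\ell+1\le b\le b_*$.* Here $q\ge0$. Since $\chi\ge0$,
$$\psi_a\ge q(b)+(1+\kappa)M(a)-O(a)>0 .$$
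As $H_2\ge0$, it follows that $\psi>0$ and $\chi=0$ for small $a>0$.

At $b=b_*$ we thus obtain $F(0)=0$ and $F'(a)=(1+\kappa)M(a)+O(a)$.

Let $a\le a_i$, and let $o(1)$ refer to $i\to\infty$. By (25), $\chi$ can be nonzero for $b\in[0,\frac12]$ only where $H(b)=O(a_i)$, which forces $b=o(1)$. So $\chi=1$ when $a>(1+o(1))H(b)$, and $\chi=0$ when $a<(1-o(1))H(b)$. Integrating $F'$ and substituting $s=(1+\kappa)b$, we find
$$F(a)=\int\left(a-(1+o(1))\tilde S(s)\right)_+ds+O(a^2).$$

Compare this with the definition of $F_0$. Since $S/\mu\le\tilde S\le S$, only the intervals $(b_k,b_{k-1}]$ with $a_k\le2\mu a_i$ contribute. Each of them contributes at most $(\zeta+o(1))\sigma_k$ to the difference. Moreover, $a_i^2=o(\sigma_i)$ in arrangement (II). Summation over $k$ gives
$$\max_{0\le a\le a_i}|F-F_0|\le\left(C\zeta+o(1)\right)\sigma_i, \tag{26}$$
where $C$ depends only on $\Lambda$. With $\zeta$ chosen so that $C\zeta<p^{-3}$, condition (14) holds.

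### 7.3 The continuum of solutions

On the two light rays leaving $P$, the field takes the values $F$ and $G$ required in (N). We keep $\psi$ outside the open future cone of $P$. In the rectangle $P+R_m$ we insert any of the solutions given by (N). The union of these two regions is a past set, so (E) extends each choice to a global solution.

All these solutions have the same smooth, compactly supported data. They are locally Lipschitz by Eq. (3), and they conserve the energy by Section 2.2. Their values at $(a_m,b_*+b_m)$ fill an interval.

It remains to remove the assumption $|r|\le\eta$. Given $V$, change $r$ outside a small neighbourhood of zero so that this bound holds. Carry out the construction for $r(\lambda^2\psi)$, which obeys the same bound, and then undo the scaling (6). The bounds on the data in Section 7.1 do not depend on $r$, so the resulting solutions have energy $O(\lambda^3)$. For small $\lambda$ they never leave the range of $\psi$ in which $V$ was not changed. Hence they solve the original equation.

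Finally, any finite energy data can be approximated by smooth, compactly supported data in the norm
$$\|\psi\|_{L^1}+\|\psi_\xi\|_{L^2}+\|\psi_\tau\|_{L^2}.$$
Add to the approximation a translate of the data just constructed, with a disjoint support and a small $\lambda$. The added term has an arbitrarily small norm. Our solutions remain valid in the rescaled and translated triangle $T(1,b_*+1)$, and (E) extends them. This proves the density statement and completes the proof of the main result.

## 8. Summary

We have established the following properties of models with V-shaped potentials in 1+1 dimensions:

- solutions exist for all finite energy data, and all of them conserve the energy;
- their small amplitude limits obey the scale invariant equation;
- a solution is unique as long as it is $C^1$ and has no degenerate zeros;
- the evolution of discretely self-similar data can break their scaling symmetry;
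- smooth, compactly supported data of arbitrarily small energy can have a continuum of evolutions.

The last property is shared by the folded field $|\psi|$, which in [1] describes the bouncing balls. Indeed, the values of $\psi$ at one point fill an interval, and so do the values of $|\psi|$.

Several questions remain open.

1. The data with many solutions are dense, but we have obtained them by a special construction. Is the evolution unique for generic data?
2. Our smooth data involve functions which vanish to infinite order. Is the evolution unique for analytic data, as it is for a bouncing particle under an analytic force [12]?
3. Does the continuum limit of the discrete system of balls select one solution, or a probability distribution on the set of solutions?
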